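# The shortest interval meeting every $n$-cycle of $x\mapsto dx \bmod 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hare and Sidorov proved that a hole of length at most $2/15$ for the doubling map is avoided by cycles of every period $n\ge3$, and that a hole of length less than $1/6$ is avoided by cycles of all but finitely many periods. We find the sharp constant for each individual period, for every map $x\mapsto dx\bmod 1$. For $d=2$, the number $2/15$ is the smallest of these constants, $1/6$ is their first accumulation point, and their supremum is the Glendinning–Sidorov constant $0.175092\ldots$. We also determine all sets of periods that can be destroyed by a hole whose length is at most the supremum.

## 1. Introduction

Fix an integer $d\ge2$, put $z=1/d$, and let $Tx=dx\bmod1$. An *$n$-cycle* is a periodic orbit of least period $n$. A *hole* is an open interval $H\subset(0,1)$, of length $|H|$. An integer $n\ge3$ is *bad* for $H$ if every $n$-cycle meets $H$. Write $B(H)$ for the set of bad integers.

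An *$n$-blocker* is a closed interval in $(0,1)$ that meets every $n$-cycle. There are finitely many $n$-cycles, so $n\in B(H)$ if and only if $H$ contains an $n$-blocker that is minimal under inclusion. Let $\delta_n$ be the least length of an $n$-blocker. Thus $\delta_n$ is the sharp constant in the implication
$$|H|\le\delta_n\ \Longrightarrow\ \text{some $n$-cycle avoids }H.$$

### Previous results

For $d=2$, Hare and Sidorov [HS] described the holes for which $B(H)$ is empty and those for which it is finite. They deduced that $B(H)=\varnothing$ if $|H|\le2/15$ and that $B(H)$ is finite if $|H|<1/6$, both constants being sharp.

For holes symmetric about $1/2$, the critical hole for each period follows from Allouche, Clarke and Sidorov [ACS], and the periods obey the Sharkovskiĭ order. Glendinning and Sidorov [GS] proved that the set of points whose orbits avoid $H$ has positive dimension if $|H|<\frac14\prod_{i\ge1}(1-2^{-2^i})=0.175092\ldots$, and that this is sharp.

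Clark [C] described the holes with finitely many bad periods for $\beta$-transformations, $1<\beta<2$. Agarwal [A] studied the dimension problem for integer $d$. Bi [B] found the critical hole $[0,t)$ for each period for three values of $\beta$. The sets of periods of Lorenz-like maps were characterized by Alsedà, Llibre, Misiurewicz and Tresser [ALMT].

### New results

For $0<w\le1/2$ define
$$\lambda_4(w)=\frac{1-w-w^2}{1-w^4},\qquad \lambda_6(w)=\frac{1-w-w^2+w^4-w^5}{1-w^6},$$
$$\lambda_N(w)=\frac1{1+w}\Bigl(1-\frac{2w^2}{1-w^N}\Bigr)\qquad(N\ge3\text{ odd}).$$
For $k\ge0$ put
$$\ell_{k,N}=(1-z)\,\lambda_N\bigl(z^{2^k}\bigr)\prod_{i=0}^{k-1}\bigl(1-z^{2^i}\bigr),\qquad \tau=(1-z)\prod_{i=0}^{\infty}\bigl(1-z^{2^i}\bigr).$$
For $d=2$, the number $\tau$ is the constant of [GS].

**Theorem A (the sharp constant for every period).** *We have $\delta_3=\ell_{0,3}$. Every $n\ge4$ can be written uniquely as $n=2^kN$ with $k\ge0$ and $N\in\{4,6\}\cup\{5,7,9,\dots\}$, and then*
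$$\delta_n=\ell_{k,N}.$$
*These constants have supremum $\tau$ and are ordered as follows:*
$$\begin{aligned}
&\delta_4<\delta_6\le\delta_3<\delta_5<\delta_7<\delta_9<\cdots\\
<\;&\delta_8<\delta_{12}<\delta_{10}<\delta_{14}<\delta_{18}<\cdots\\
<\;&\delta_{16}<\delta_{24}<\delta_{20}<\delta_{28}<\delta_{36}<\cdots
\end{aligned}$$
*and so on, each further row doubling the indices of the previous one. Equality $\delta_6=\delta_3$ holds exactly when $d=2$. The shortest $n$-blocker is unique up to the reflection $x\mapsto1-x$, except when $(d,n)=(2,3)$.*

For $d=2$ the first values are:

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\delta_n$ | $\frac17$ | $\frac2{15}$ | $\frac5{31}$ | $\frac17$ | $\frac{21}{127}$ | $\frac{44}{255}$ | $\frac{85}{511}$ | $\frac{179}{1023}$ | $\frac{341}{2047}$ | $\frac{101}{585}$ |

The next theorem says which periods can be bad simultaneously. Give the positive integers that are not powers of two the Sharkovskiĭ order
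$$3\lhd5\lhd7\lhd\cdots\lhd6\lhd10\lhd14\lhd\cdots\lhd12\lhd20\lhd\cdots.$$
Put $O_k=\{2^jm:\ 0\le j<k,\ m\ge3\text{ odd}\}$, so that $O_0=\varnothing$.

**Theorem B (all bad sets of short holes).** *The sets $B(H)$ with $|H|\le\tau$ are exactly the following:*

1. *the initial segments of $\lhd$, including the empty one and the whole order;*
2. *the sets $O_k\cup\{4\cdot2^k\}$ and $O_k\cup\{4\cdot2^k,\,6\cdot2^k\}$, for $k\ge0$;*
3. *for $d=2$ only, the sets $\{3,4\}$ and $\{3,4,6\}$.*

The two constants of [HS] come from the first row of Theorem A.

**Corollary.** *For every $d\ge2$,*
$$|H|\le\frac{d(d^2-d-1)}{(d+1)(d^2+1)}\ \Rightarrow\ B(H)=\varnothing,\qquad |H|<\frac{(d-1)(d^2-2)}{d^2(d+1)}\ \Rightarrow\ B(H)\text{ is finite},$$
*and both constants are sharp. If $d=2$ and $|H|<1/6$, then $B(H)$ is $\varnothing$, $\{4\}$, $\{4,6\}$, or $\{3,5,\dots,n\}$ for an odd $n$ with $2^n-1<(1-6|H|)^{-1}$.*

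To my knowledge, Theorems A and B are new already for $d=2$. In that case, when $n=3$ or the odd part of $n$ is at least $5$, the value $\delta_n$ is attained by the symmetric interval known from [ACS], and the content of Theorem A is that no other position does better. For all other $n$ the extremal interval is asymmetric.

The proofs rest on an explicit list of all minimal $n$-blockers (Theorem C, in Section 3), which determines $B(H)$ for holes of any length. The list uses the iterated substitutions of [BS, GS]. Its symbolic core, in Section 2, is closely related to the theory of Lorenz maps in [ALMT], and I claim no priority for that part. All proofs are self-contained.

## 2. Binary cycles

Order $\Sigma=\{0,1\}^{\mathbb N}$ lexicographically and let $\sigma$ be the shift. A bar denotes *reflection*, the exchange of $0$ and $1$. For a $\sigma$-cycle $C$ of period at least $2$, let $\alpha(C)$ be its largest element beginning with $0$, and $\omega(C)$ its smallest element beginning with $1$. We call $(\alpha(C),\omega(C))$ the *central pair* of $C$.

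Let $r=p/q\in(0,1)$ be in lowest terms. The *walk* of $x\in\Sigma$ from an integer height $h_0$ is
$$h_j=h_{j-1}+qx_j-p.$$
Call the walk *confined* if it stays in $\{0,\dots,q\}$.

In a confined walk, the letter read from a height below $p$ must be $1$, and the letter read from a height above $p$ must be $0$. From height $p$ the walk continues with either $01$ or $10$, and both lead to height $q-p$. Since $h_j\equiv h_0-jp\pmod q$, a confined walk from $p$ returns to $p$ exactly at the multiples of $q$.

There are therefore exactly two first-return words. They have length $q$, contain $p$ ones, and have the form
$$s_r=01v,\qquad t_r=10v. \tag{1}$$
The walk of $s_r$ visits exactly the heights $0,\dots,q-1$, and that of $t_r$ visits exactly $1,\dots,q$.

Let $\rho_r$ be the substitution $0\mapsto s_r$, $1\mapsto t_r$. It is strictly increasing on $\Sigma$ and preserves first letters. Its image consists of the sequences whose walk from $p$ is confined. If $S_j$ counts the ones among the first $j$ letters, it follows that
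$$(j-1)r\le S_j(x)\le(j-1)r+1\qquad(x\in\rho_r\Sigma), \tag{2}$$
$$S_j(s_r^\infty)=\lceil(j-1)r\rceil,\qquad S_j(t_r^\infty)=\lfloor(j-1)r\rfloor+1. \tag{3}$$
From (3) we obtain $\overline{s_r}=t_{1-r}$ and
$$s_{1/q}=010^{q-2},\quad t_{1/q}=10^{q-1},\quad t_{m/(2m+1)}=100(10)^{m-1},\quad t_{3/8}=10010010.$$

**Lemma 1.** *If $r<r'$ and $x,y\in\Sigma$ have the same first letter, then $\rho_r(x)<\rho_{r'}(y)$.*

*Proof.* The sequences $X=\rho_r(x)$ and $Y=\rho_{r'}(y)$ have the same first letter and different densities of ones. They therefore first differ at some $j\ge2$. If $X_j=1$ and $Y_j=0$, then
$$S_j(X)=S_j(Y)+1\ge(j-1)r'+1>(j-1)r+1,$$
contrary to (2). ∎

**Lemma 2.** *(a) The pair $(s_r^\infty,t_r^\infty)$ is the central pair of a $q$-cycle.*

*(b) If $C$ is an $e$-cycle with $e\ge2$ and central pair $(\alpha,\omega)$, then $\rho_r(C)$ lies in a single $qe$-cycle, whose central pair is $(\rho_r\alpha,\rho_r\omega)$.*

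*Proof.* Suppose $x$ and $y$ have confined walks from heights $h<h'$ respectively. Then $x\ge y$. Otherwise, after the first letter at which they differ, the heights would differ by $h'-h+q>q$.

(a) The least period of $s_r^\infty$ is $q$, since its density of ones is the reduced fraction $p/q$. Raising its walk by $1$ gives a confined walk that visits $p$ and avoids $0$. Hence $t_r^\infty$ is a shift of $s_r^\infty$.

A shift of $s_r^\infty$ beginning with $0$ is either $s_r^\infty$ itself or is read from a height above $p$, so it is at most $s_r^\infty$. Likewise, every shift of $t_r^\infty$ beginning with $1$ is at least $t_r^\infty$.

(b) Put $x=\rho_r\alpha$. The shifts of $x$ read from height $p$ are exactly the sequences $\rho_r y$ with $y\in C$. Any other shift beginning with $0$ is read from above $p$, so it is at most $\rho_r\alpha$. Any other shift beginning with $1$ is read from below $p$, so it is at least $\rho_r\omega$. This identifies the central pair.

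If $\sigma^jx=x$, then the density of ones forces $q\mid j$, and injectivity of $\rho_r$ gives $\sigma^{j/q}\alpha=\alpha$. So the least period is $qe$. ∎

For a tuple $\mathbf r=(r_1,\dots,r_k)$ of rationals in $(0,1)$, let $|\mathbf r|$ be the product of their reduced denominators, and put
$$\rho_{\mathbf r}=\rho_{r_1}\circ\cdots\circ\rho_{r_k},\qquad s_{\mathbf r}=\rho_{\mathbf r}(0),\qquad t_{\mathbf r}=\rho_{\mathbf r}(1).$$
For the empty tuple, $|\mathbf r|=1$ and $\rho_{\mathbf r}$ is the identity.

For $n\ge2$, order $R_n=\{\mathbf r:|\mathbf r|=n\}$ lexicographically. No element of $R_n$ is a proper prefix of another. The first entries that occur in $R_n$ are exactly $1/n,\dots,(n-1)/n$.

**Proposition 3.** *Let $n\ge2$.*

*(a) For $\mathbf r\in R_n$, the pair $(s_{\mathbf r}^\infty,t_{\mathbf r}^\infty)$ is the central pair of an $n$-cycle.*

*(b) Both $s_{\mathbf r}^\infty$ and $t_{\mathbf r}^\infty$ are strictly increasing in $\mathbf r\in R_n$.*

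*(c) For every $n$-cycle $C\subset\Sigma$ there is $\mathbf r\in R_n$ with $s_{\mathbf r}^\infty\le\alpha(C)$ and $\omega(C)\le t_{\mathbf r}^\infty$.*

*Proof.* Part (a) follows by iterating Lemma 2. For (b), apply Lemma 1 at the first entry where two tuples differ, and then apply the increasing substitution given by their common prefix.

We prove (c) by induction on $n$. Let $r=p/q$ be the density of ones in $C$, in lowest terms, and write $n=qe$. The walk of any $x\in C$ is periodic. Choose $h_0$ so that its minimum is $0$, and let $g$ be its maximum.

*Case $g\le q$.* The walk is confined and visits $p$. So $C$ contains a sequence $\rho_r y$, and $y$ is periodic. If $y$ is constant, Lemma 2(a) gives the claim with $\mathbf r=(r)$. Otherwise, by Lemma 2(b), $y$ has least period $e$ with $2\le e<n$. Apply the induction hypothesis to the cycle of $y$, put $r$ in front of the resulting tuple, and use Lemma 2(b).

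*Case $g>q$.* We claim that
$$\alpha(C)>s_rt_r^\infty,\qquad\omega(C)<t_rs_r^\infty. \tag{4}$$
Choose $1\le i<j$ such that $h_i=0$, $h_j>q$, and $1\le h_l\le q$ for $i<l<j$. Since $0$ is the minimum height, $x_i=0$ and $h_{i-1}=p$.

The walk of $s_rt_r^\infty$ from $p$ also goes first to $0$, and afterwards stays in $\{1,\dots,q\}$. From any height, at most one letter leads into $\{1,\dots,q\}$. Hence $x_i\cdots x_{j-1}$ is a prefix of $s_rt_r^\infty$. The next letter $x_j$ is $1$ and leads above $q$, so the corresponding letter of $s_rt_r^\infty$ is $0$. Thus $\alpha(C)\ge\sigma^{i-1}x>s_rt_r^\infty$.

The reflected cycle has density $1-r$ and walk $g-h_j$, with the same minimum and maximum. Applying the first inequality to it proves the second inequality in (4).

Now take any $\mathbf r\in R_n$ with first entry $r$. Then $s_{\mathbf r}^\infty\le\rho_r(01^\infty)=s_rt_r^\infty$ and $t_{\mathbf r}^\infty\ge\rho_r(10^\infty)=t_rs_r^\infty$. Together with (4), this proves (c). ∎

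## 3. All minimal blockers

Define
$$\pi(x)=(d-1)\sum_{j\ge1}x_jd^{-j}\qquad(x\in\Sigma).$$
This map is nondecreasing, and it is strictly increasing on sequences that are not eventually constant. For $n\ge2$, it identifies the $n$-cycles in $\Sigma$ with the $n$-cycles of $T$ whose base-$d$ digits all lie in $\{0,d-1\}$. Also $\pi(\bar x)=1-\pi(x)$, and the reflection $x\mapsto1-x$ permutes the $n$-cycles of $T$.

**Theorem C.** *Let $n\ge3$, list $R_n$ as $\mathbf r_1<\dots<\mathbf r_M$, and put $u=d^{n-1}/(d^n-1)$. Define*
$$(a_0,b_0)=(0,1-u),\qquad(a_{M+1},b_{M+1})=(u,1),$$
$$(a_i,b_i)=\bigl(\pi(s_{\mathbf r_i}^\infty),\pi(t_{\mathbf r_i}^\infty)\bigr)\qquad(1\le i\le M).$$
*An interval in $(0,1)$ is avoided by some $n$-cycle if and only if it is contained in some $(a_i,b_i)$. The minimal $n$-blockers are exactly the $M+1$ intervals*
$$[a_{i+1},b_i],\qquad0\le i\le M.$$

*Proof.* A point of period $n$ has the form $k/(d^n-1)$, and its expansion repeats the $n$-digit expansion of $k$. Its first digit is therefore $0$ exactly when the point is less than $u$, and $d-1$ exactly when the point is greater than $1-u$.

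The point $u$ has base-$d$ expansion $(10^{n-1})^\infty$ and is the largest point of its $n$-cycle. This cycle avoids $(u,1)$, and its reflection avoids $(0,1-u)$. The other intervals $(a_i,b_i)$ are avoided by the cycles of Proposition 3(a).

Conversely, let $(a,b)$ be a component of the complement in $(0,1)$ of an $n$-cycle. Suppose it lies in neither $(0,1-u)$ nor $(u,1)$. Then $a<u$ and $b>1-u$. The points of the cycle to its left begin with $0$, and those to its right begin with $d-1$. So the cycle is $\pi(C)$ for a binary $n$-cycle $C$, and $(a,b)=(\pi\alpha(C),\pi\omega(C))$. Proposition 3(c) now proves the first assertion.

The sequences $(a_i)$ and $(b_i)$ are strictly increasing, by Proposition 3(b) and the remark on first digits. Moreover $a_{i+1}<b_i$. This is clear for $1\le i<M$. For $i=0$ and $i=M$, we have $\mathbf r_1=(1/n)$ and, by reflection,
$$b_0-a_1=b_M-a_{M+1}=\frac{(1-z)^2-z^n}{1-z^n}>0. \tag{5}$$

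By monotonicity, $[a_{i+1},b_i]$ lies in no $(a_j,b_j)$, so it is a blocker. Given any blocker $[a,b]$, take the largest $i$ with $a_i<a$. Then $b\ge b_i$, which forces $i\le M$, and $a\le a_{i+1}$. Thus $[a,b]\supset[a_{i+1},b_i]$. Finally, none of the listed intervals contains another. ∎

*Remark.* The number $M=\psi(n)$ satisfies $\psi(n)=\sum_{q\mid n,\,q>1}\varphi(q)\psi(n/q)$ with $\psi(1)=1$, where $\varphi$ is Euler's function. This is OEIS sequence A006874, which also counts bulbs of the Mandelbrot set. I recall the same count from work of Kong and Pu on $\beta$-transformations with a hole at $0$. That attribution is from memory, and nothing here depends on it.

We call the two intervals in (5) the *outer* blockers, and the other minimal blockers *central*.

To describe the central blockers, we use *pairs* $[x,y]$ of binary sequences with $x_1=0$ and $y_1=1$. Substitutions and $\pi$ act on both endpoints, and the reflection of $[x,y]$ is $[\bar y,\bar x]$. For $N\ge3$ and $1\le j\le N-2$, put
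$$K(N,j)=[s_{\mathbf r'}^\infty,\,t_{\mathbf r}^\infty].$$
Here $\mathbf r$ is the largest element of $R_N$ with first entry $j/N$, and $\mathbf r'$ is the smallest with first entry $(j+1)/N$. The reflection of $K(N,j)$ is $K(N,N-1-j)$.

These tuples are explicit. Suppose the prescribed first entry $r$ has reduced denominator $N/e$. If $e=1$, the only tuple is $(r)$. If $e>1$, the smallest is $(r,1/e)$ and the largest is $(r,(e-1)/e)$.

Removing the longest common prefix $\mathbf p$ from two consecutive elements of $R_n$ leaves two consecutive elements of $R_{n/|\mathbf p|}$ with different first entries, and this operation can be reversed. Hence the central $n$-blockers are exactly
$$\pi\rho_{\mathbf p}K(N,j),\qquad|\mathbf p|\,N=n,\quad1\le j\le N-2. \tag{6}$$

## 4. The short blockers

For a pair $I=[x,y]$ and $0<w\le1/2$, put
$$L_w(I)=\sum_{j\ge1}(y_j-x_j)w^{j-1},\qquad\Theta(w)=\prod_{i\ge0}\bigl(1-w^{2^i}\bigr).$$
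The quantity $L_w$ is invariant under reflection. Since $w\le1/2$, it is nondecreasing in $y$ and nonincreasing in $x$. We have $|\pi I|=(1-z)L_z(I)$ and $\tau=(1-z)\Theta(z)$.

If $r$ has denominator $q$, then (1) gives
$$L_w(\rho_rI)=(1-w)L_{w^q}(I). \tag{7}$$
Let $\mu=\rho_{1/2}$ be the Thue–Morse substitution $0\mapsto01$, $1\mapsto10$. Since $\Theta(w)=(1-w)\Theta(w^2)$, we obtain
$$\frac{|\pi\mu^kI|}{\tau}=\frac{L_w(I)}{\Theta(w)},\qquad w=z^{2^k}. \tag{8}$$
We will use the bound
$$\Theta(w)<P(w):=(1-w)(1-w^2)(1-w^4)=1-w-w^2+w^3-w^4+w^5+w^6-w^7.$$

For $N\in\mathcal N:=\{4,6\}\cup\{3,5,7,\dots\}$, define pairs $A_N$ by
$$\begin{aligned}
A_4&=K(4,1)=[(0110)^\infty,(1000)^\infty],\\
A_6&=K(6,2)=[(011001)^\infty,(100010)^\infty],\\
A_{2m+1}&=K(2m+1,m)=\bigl[(011(01)^{m-1})^\infty,(100(10)^{m-1})^\infty\bigr].
\end{aligned}$$
For odd $N$, the pair $A_N$ is its own reflection. Summing geometric series gives $L_w(A_N)=\lambda_N(w)$. For odd $N$ the required identity is
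$$1-w-\sum_{i=2}^{N-1}(-w)^i=\frac{1-2w^2-w^N}{1+w}.$$
By (6) and (7), the interval
$$I_{k,N}:=\pi\mu^kA_N$$
is a minimal $2^kN$-blocker of length $\ell_{k,N}$. We call $k$ its *level* and denote its reflection by $\bar I_{k,N}$.

The following estimates exclude all other central blockers.

**Lemma 4.** *Let $0<w\le1/2$.*

*(a) If $r\ne1/2$, then $L_w(\rho_rI)>\Theta(w)$ for every pair $I$.*

*(b) If $K(N,j)$ is not one of the pairs $A_N$ or their reflections, then $L_w(K(N,j))>\Theta(w)$.*

*Proof.* (a) The denominator $q$ is at least $3$, so
$$L_{w^q}(I)\ge1-\frac{w^q}{1-w^q}\ge1-\tfrac87w^3>1-w^2.$$
By (7), $L_w(\rho_rI)>(1-w)(1-w^2)>\Theta(w)$.

(b) By reflection we may assume $2j+1\le N$. Equality would give $A_N$, so
$$r:=\frac jN<r':=\frac{j+1}N\le\frac12.$$
Write $K(N,j)=[x,y]$ and $L=L_w([x,y])$. Note that $x\in\rho_{r'}\Sigma$ and $y\in\rho_r\Sigma$.

*Case 1: $r'\le1/3$.* By Lemma 1 and monotonicity of $\rho_{1/3}$, we have $x\le\rho_{1/3}(01^\infty)=010(100)^\infty$. Also $y\ge10^\infty$. Hence
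$$L\ge1-w-\frac{w^3}{1-w^3}\ge1-w-\tfrac87w^3.$$

*Case 2: $1/3<r'<1/2$.* If $j=1$, then $N=5$ and $y=(10000)^\infty$. If $j\ge2$, then $r\ge\frac23r'>\frac15$, so $y>(10000)^\infty$ by Lemma 1. That lemma also gives $x<(01)^\infty$. Hence
$$L\ge1+w^5-\frac w{1-w^2}=1-w-w^3-\frac{w^7}{1-w^2}\ge1-w-\tfrac87w^3.$$

In both cases,
$$L-P(w)\ge w^2\Bigl[(1-w)(1+w^2-w^4)-\tfrac87w\Bigr].$$
The bracket has derivative $-\frac{15}7+2w-3w^2-4w^3+5w^4<0$ on $(0,1/2]$. Its value at $1/2$ is $\frac{19}{32}-\frac47>0$. Thus $L>P(w)>\Theta(w)$.

*Case 3: $r'=1/2$.* Write $N=2m$. The values $m=2,3$ give $A_4$ and $A_6$, so $m\ge4$. Then
$$x=\mu\bigl((010^{m-2})^\infty\bigr)\le\mu\bigl((0100)^\infty\bigr)=(01100101)^\infty.$$
If $m=4$, then $y=t_{3/8}^\infty=(10010010)^\infty$. If $m>4$, then $r>3/8$, so $y>t_{3/8}^\infty$ by Lemma 1. Therefore
$$L\ge\frac{1-w-w^2+w^3-w^5+w^6-w^7}{1-w^8}=\frac{P(w)+w^4(1-2w)}{1-w^8}>\Theta(w).$$
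This completes the proof. ∎

Write $I\Subset J$ if both endpoints of $I$ lie strictly between those of $J$. Put
$$A_\infty=\mu[01^\infty,10^\infty]=[01(10)^\infty,10(01)^\infty].$$
If $A$ is any of the pairs $A_N$ with $N\in\mathcal N$, or the reflection of one, then
$$A_4\Subset A_6,\qquad A_3\Subset A_5\Subset A_7\Subset\cdots\Subset A_\infty\Subset\mu A. \tag{9}$$
The first relation is a direct comparison of words. For the chain, the right endpoints $\rho_{m/(2m+1)}(1^\infty)$ increase strictly and are smaller than $\mu(10^\infty)$, by Lemma 1. The left endpoints are their reflections. The last relation follows from $[01^\infty,10^\infty]\Subset A$.

All relations in (9) are preserved by $\pi\mu^k$, because no endpoint is eventually constant.

**Proposition 5.** *For $n\ge3$, the minimal $n$-blockers of length at most $\tau$ are exactly:*

- *the intervals $I_{k,N}$ and $\bar I_{k,N}$ with $2^kN=n$, $k\ge0$ and $N\in\mathcal N$;*
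- *when $(d,n)=(2,3)$, also $[2/7,3/7]$ and $[4/7,5/7]$.*

*For every $k\ge0$,*
$$\ell_{k,4}<\ell_{k,6}\le\ell_{k,3}<\ell_{k,5}<\ell_{k,7}<\cdots<\ell_{k+1,4}<\tau, \tag{10}$$
*with equality in the second place exactly when $(d,k)=(2,0)$. Moreover $\ell_{k,4}\to\tau$ as $k\to\infty$.*

*Proof.* The strict inequalities between the numbers $\ell$ follow from (9). The remaining comparison follows from
$$\lambda_3(w)-\lambda_6(w)=\frac{w^3(1-2w)}{1-w^6}.$$
Since $\lambda_4(w)\to1$ as $w\to0$, the strictly increasing sequence $\ell_{k,4}$ tends to $\tau$. This proves (10). In particular, every $I_{k,N}$ is shorter than $\tau$.

Consider a central blocker (6). Write $\rho_{\mathbf p}=\mu^k\rho_{\mathbf p'}$, where $\mathbf p'$ is empty or has first entry different from $1/2$. By (8) and Lemma 4, the blocker is longer than $\tau$ unless $\mathbf p'$ is empty and $K(N,j)$ is $A_N$ or its reflection.

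It remains to treat the outer blockers. If $n\ge4$ or $d\ge3$, then $z^{n-2}\le(1-z)^2$. By (5), their length then exceeds
$$(1-z)^2-z^n\ge(1-z)^2(1-z^2)>\tau.$$
For $(d,n)=(2,3)$ they are the two listed intervals, of length $1/7=\ell_{0,3}$. ∎

## 5. Proofs of the main results

### Proof of Theorem A

Every $n\ge3$ has a representation $n=2^kN$ with $N\in\mathcal N$. By Proposition 5, $\delta_n$ is the minimum of $\ell_{k,N}$ over these representations.

The representation is unique except when $n=2^k\cdot6=2^{k+1}\cdot3$. In that case $\ell_{k,6}<\ell_{k+1,3}$ by (10). This proves the formula. The ordering, the supremum and the uniqueness statement now follow from Proposition 5. ∎

### Proof of Theorem B

Let $|H|\le\tau$. The set $B(H)$ is determined by which intervals of Proposition 5 lie in $H$. When $d=2$, we have $\tau<P(1/2)/2=45/256$.

**The list is exhaustive.** First suppose that $d=2$ and $H$ contains $[2/7,3/7]$ or $[4/7,5/7]$. Since $\tau<3/14$, the hole does not contain $1/2$. Every $I_{k,N}$ and $\bar I_{k,N}$ contains $1/2$, so $B(H)=\{3\}$, which is of type 1. We exclude this case from now on.

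Next suppose that $H$ contains no $I_{k,4}$ or $\bar I_{k,4}$. By (9), it contains no $I_{k,6}$ or $\bar I_{k,6}$ either. The remaining intervals $I_{k,N}$, with $N$ odd, increase under inclusion according to the order $\lhd$ on their periods $2^kN$. Hence $B(H)$ is of type 1.

Otherwise, take the least $k$ for which $H$ contains $I_{k,4}$ or $\bar I_{k,4}$. After reflecting, we may assume $I_{k,4}\subset H$. By (9) and the choice of $k$, the blockers of level below $k$ contribute exactly $O_k$ to $B(H)$.

Let $c_3<c_5$ be the right endpoints of $I_{k,3}$ and $I_{k,5}$. Both lie to the right of $I_{k,6}$, since $(100010)^\infty<(100)^\infty$.

*Claim.* We have $c_5\notin H$. If $(d,k)\ne(2,0)$, then also $c_3\notin H$.

If $(d,k)\ne(2,0)$, then $w=z^{2^k}\le1/3$. Reading the first eight letters and bounding the tail gives
$$\begin{aligned}
L_w\bigl([(0110)^\infty,(100)^\infty]\bigr)&\ge1-w-w^2+w^3-w^5-\frac{w^8}{1-w}\\
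&\ge P(w)+w^4(1-2w-w^2)>\Theta(w).
\end{aligned}$$
By (8), the distance from the left endpoint of $I_{k,4}$ to $c_3$ exceeds $\tau$. So neither $c_3$ nor $c_5$ lies in $H$.

If $(d,k)=(2,0)$, the distance from that endpoint to $c_5$ is
$$\frac{18}{31}-\frac25=\frac{28}{155}>\frac{45}{256}>\tau.$$
This proves the claim.

By (9) and the inequality $(1001)^\infty>(10010)^\infty$, each of the following intervals has right endpoint at least $c_5$:

- $I_{k,N}$ with $N\ge5$ odd;
- $\bar I_{k,4}$ and $\bar I_{k,6}$;
- $I_{j,N}$ and $\bar I_{j,N}$ with $j>k$.

None of them lies in $H$. So the only further blockers that $H$ can contain are $I_{k,6}$ and, when $(d,k)=(2,0)$, the interval $I_{0,3}$. Hence $B(H)$ is of type 2 or 3. We have also shown that $H$ is not symmetric about $1/2$ in this case.

**Every listed set occurs.** For odd $N$, the interior of $I_{k,N}$ is a symmetric hole shorter than $\tau$. By the analysis above, it contains no outer blocker and no blocker with $N\in\{4,6\}$. By (9), its bad set consists exactly of the $\lhd$-predecessors of $2^kN$. Since $\lhd$ is a well-order, this gives every proper initial segment. The union of these holes is a symmetric hole of length $\tau$, and it gives the whole order.

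By (10), sufficiently small open neighbourhoods of $I_{k,4}$ and $I_{k,6}$ are shorter than $\tau$. They omit $c_3$, and the former does not contain $I_{k,6}$. They therefore give the two sets of type 2.

Finally, let $d=2$. Then
$$I_{0,3}=\Bigl[\frac37,\frac47\Bigr],\qquad I_{0,4}=\Bigl[\frac25,\frac8{15}\Bigr],\qquad I_{0,6}=\Bigl[\frac{25}{63},\frac{34}{63}\Bigr].$$
The intervals $[2/5,4/7]$ and $[25/63,4/7]$ have lengths $6/35$ and $11/63$, and
$$\frac6{35}<\frac{11}{63}=\ell_{1,3}<\tau.$$
Small open neighbourhoods of them have bad sets $\{3,4\}$ and $\{3,4,6\}$ respectively. ∎

### Proof of the Corollary

The first constant is $\delta_4=\min_n\delta_n$. The second is
$$\lim_{m\to\infty}\delta_{2m+1}=\frac{(1-z)(1-2z^2)}{1+z}=|\pi A_\infty|.$$
If $|H|$ is smaller than this limit, Theorem A shows that $\delta_n<|H|$ for only finitely many $n$. The constant is sharp because, by (9), every odd $n\ge3$ is bad for the interior of $\pi A_\infty$.

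Now let $d=2$ and $|H|<1/6$. By (10), $H$ contains no blocker of positive level. The sets of type 3 require $|H|>6/35>1/6$. The proof of Theorem B therefore leaves only $\varnothing$, $\{4\}$, $\{4,6\}$ and the finite sets $\{3,5,\dots,n\}$. In the last case,
$$|H|>\delta_n=\frac16-\frac1{6(2^n-1)},$$
which is the stated bound on $n$. ∎
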